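\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}

\begin{document}

\title{Tonks--Girardeau correlations and beyond in weakly interacting bosons with synthetic spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that three trapped bosons with synthetic spin-orbit coupling acquire components of mixed spin symmetry, and that their pair correlation resembles a Tonks--Girardeau (TG) gas at moderate repulsion. We determine this effect rigorously, for any particle number $N$, in the limit of strong spin-orbit coupling. For arbitrarily weak repulsion, the spatial distribution of the ground state converges to that of the TG gas in an explicit window on each side of the critical Raman coupling. On the single-minimum side, the repulsion multiplies the mixed-symmetry population by $N+1$. Between the two windows the gas passes the TG limit and the Bose--Fermi mapping fails. The energy lies strictly above that of free fermions with the same dispersion, and the correlation hole is quartic rather than quadratic. The excess survives for $N\to\infty$: the dilute critical gas has a universal energy per particle between $1.6$ and $3.2$ times the free-fermion value.
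\end{abstract}

\maketitle

\section{Introduction}

Raman dressing provides neutral atoms with a controllable spin-orbit coupling (SOC)~\cite{Lin}. The lower single-particle band has two minima at weak Raman coupling and one minimum at strong Raman coupling. At the critical value $\Omega_{\rm c}$ the minima merge, the effective mass diverges, and the dispersion is quartic~\cite{Li,Po}. A large mass is known to favour correlations, and it was used to realise the Tonks--Girardeau (TG) gas in an optical lattice~\cite{Girardeau,Paredes}.

Beyond the mean-field regime, one-dimensional SOC gases have been described by spin chains near infinite repulsion~\cite{Cui,Guan}, and by field theory and numerics near the band transition~\cite{Po,Cole,Chou}. For dilute bosons in flat bands, renormalisation arguments give the scaling of the energy but not its coefficient~\cite{Kolomeisky}, and fermionized trial states have been compared in two dimensions~\cite{Radic}. Low-energy scattering in a quartic band is universal and differs from the quadratic case~\cite{Wang1,Wang2}. Nevertheless, the dilute one-dimensional gas at a quartic minimum, which also arises in frustrated spin chains, is commonly treated as free fermions~\cite{Maeshima,Zhitomirsky}.

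The closest work to ours is that of Usui, Rojo-Franc\`as, Schloss and Juli\'a-D\'iaz~\cite{Usui24}, which followed a two-particle study~\cite{Usui20}. They diagonalized the Hamiltonian of three trapped bosons at one SOC strength. They found mixed spin symmetry in the ground state, and a pair correlation qualitatively similar to the TG gas for fairly small interactions. Whether this persists for more particles was left open, and the similarity was not made quantitative.

In this work, we settle both points for strong SOC near $\Omega_{\rm c}$, starting from the full two-band Hamiltonian. For every $N$, we prove that the TG distribution is reached exactly, however weak the repulsion, and we give the range of Raman couplings in which this happens (Theorem~1). Still closer to $\Omega_{\rm c}$, we derive the limiting spectrum (Theorem~2) and prove that the bosons avoid each other more strongly than fermions do (Theorem~3). We then let $N$ grow and obtain the energy and density profile of the critical gas (Theorem~4). To our knowledge these results are new. The tools are standard ones: variational convergence~\cite{DalMaso}, translation estimates at a boundary~\cite{Savare}, and localisation in boxes~\cite{LSSY,Agerskov}.

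Section~\ref{sec:spin} defines the mixed-symmetry population for any $N$. Section~\ref{sec:model} introduces the Hamiltonian and rewrites it in terms of squares. Section~\ref{sec:results} contains the results, and Sec.~\ref{sec:concl} concludes. The two appendices prove the many-particle theorem.

\section{Spin symmetry of $N$ bosons}\label{sec:spin}

Let $\mathcal S$ project onto states that are symmetric under permutations of the pseudo-spins alone. The mixed-symmetry population of a normalised state is
\begin{equation}
p_{\rm M}=\|(1-\mathcal S)\Psi\|^2 .
\end{equation}
For $N=3$ this is the quantity of Ref.~\cite{Usui24}, and for $N=2$ it is the singlet population. We use the eigenstates of $\sigma_x$,
\begin{equation}
\ket a=\frac{\ket\uparrow-\ket\downarrow}{\sqrt2},\qquad
\ket b=\frac{\ket\uparrow+\ket\downarrow}{\sqrt2},
\end{equation}
which $\sigma_z$ interchanges. The state $\ket A=\ket a^{\otimes N}$ is symmetric. Let $\ket{B_j}$ be $\ket A$ with spin $j$ changed to $b$. On these states $\mathcal S$ averages the amplitudes, so for spatial functions $f_j$,
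\begin{equation}\label{oneflip}
\Big\|(1-\mathcal S)\sum_j f_j\ket{B_j}\Big\|^2=\sum_j\Big\|f_j-\frac1N\sum_i f_i\Big\|^2 .
\end{equation}

\section{Interacting bosons with SOC}\label{sec:model}

\subsection{Hamiltonian}

We take $N\ge2$ and set $\hbar$, the mass and the trap frequency to one. The Hamiltonian of Ref.~\cite{Usui24} is
\begin{equation}\label{H}
H=\sum_{j=1}^N\Big(\frac{p_j^2}2+\frac{x_j^2}2+kp_j\sigma_z^{(j)}+\frac\Omega2\sigma_x^{(j)}\Big)
+\sum_{i<j}\delta(x_i-x_j)\big[g\,\Pi_{ij}+g_{\downarrow\uparrow}(1-\Pi_{ij})\big],
\end{equation}
where $\Pi_{ij}=(1+\sigma_z^{(i)}\sigma_z^{(j)})/2$ and $g,g_{\downarrow\uparrow}\ge0$. It is defined by its quadratic form on bosonic spinor functions in the Sobolev space $H^1$ with $|x|\Psi\in L^2$. Its eigenvalues are $E_0\le E_1\le\dots$. We put
\begin{equation}
\Omega_{\rm c}=2k^2,\qquad s=\Omega/\Omega_{\rm c},\qquad \bar g=(g+g_{\downarrow\uparrow})/2 .
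\end{equation}
Without the trap, the bottom of the single-particle spectrum is $E_{\rm b}=-k^2s$ for $s\ge1$ and $E_{\rm b}=-k^2(1+s^2)/2$ for $s\le1$. All limits are taken along sequences with $k\to\infty$, on which $\Omega$, $g$ and $g_{\downarrow\uparrow}$ may vary. Either interaction strength may be zero. If the ground state is degenerate, our statements hold for any choice of it.

We will use three elementary facts, in rescaled coordinates $y$.

(i) A sequence bounded in $H^1$, with $\||y|\Psi\|$ bounded, has a subsequence that converges in $L^2$.

(ii) Let $\Gamma_{ij}$ denote restriction to the plane $y_i=y_j$. On $\mathbb R^N$ and on the unit cube, $\|\Gamma_{ij}f\|^2\le\|f\|^2+2\|f\|\|\partial_if\|$. Hence, if a sequence is bounded in $H^1$ and converges in $L^2$, its restrictions converge in $L^2$.

(iii) If $\Gamma_{ij}\Psi=f\ket A+o(1)$ in $L^2$, with $f$ bounded in $L^2$, the interaction form of that pair equals $\bar g\,(\|f\|^2+o(1))$. This follows from $\ev{\Pi_{ij}}{A}=1/2$.

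\subsection{Hamiltonian in terms of squares}

Rescale $x=Ly$, let $\varepsilon=1/(kL)$, and from now on write $p=-i\partial_y$. For one particle in the state $u\ket a+v\ket b$, set $w=-2sv/\varepsilon$. The form of the one-particle Hamiltonian, without the trap and shifted by $\Omega/2$, is
\begin{align}
&\frac{\|pu\|^2+\|pv\|^2}{2L^2}+\frac{2k}{L}\Re\langle pu,v\rangle+2k^2s\|v\|^2\nonumber\\
&\qquad=\frac1{L^2}\Big[\frac{\|pu-w\|^2}{2s}+\frac{\varepsilon^2\|pw\|^2}{8s^2}+\frac{s-1}{2s}\|pu\|^2\Big].\label{squares}
\end{align}
The right-hand side has the form of the elastic energy of a Timoshenko beam~\cite{Timoshenko}, and $\varepsilon\to0$ is the classical thin-beam limit.

For $N$ particles we use Eq.~\eqref{squares} for each $j$, with $u_j={}_j\!\braket{a}{\Psi}$, $v_j={}_j\!\braket{b}{\Psi}$ and $w_j=-2sv_j/\varepsilon$. These functions take values in the space of the other spins. When comparing them with scalar functions, we omit the factor $\ket a^{\otimes(N-1)}$.

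For a symmetric scalar function $\psi\in C_c^\infty$, define the dressed state
\begin{equation}\label{dress}
D\psi=\prod_j\Big(\ket a_j-\frac{\varepsilon}{2s}\ket b_jp_j\Big)\psi .
\end{equation}
It has $w_j=p_ju_j$ exactly, and $D\psi=\psi\ket A+O(\varepsilon)$ together with all derivatives. Let $\mathcal D$ be the set of such $\psi$ that vanish near all planes $y_i=y_j$. Since $D$ is a differential operator, $D\psi$ has no interaction energy for $\psi\in\mathcal D$.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $\varepsilon\to0$, $s\to1$, and $w_j\to p_j\psi$ in $L^2$ for all $j$. With $P=\sum_jp_j$,}
\begin{equation}\label{pM}
p_{\rm M}=\frac{\varepsilon^2}{4}\Big(\sum_j\|(p_j-P/N)\psi\|^2+o(1)\Big).
\end{equation}

\noindent\emph{Proof.}
The amplitude of $\ket{B_j}$ is $-\varepsilon p_j\psi/2+o(\varepsilon)$. An amplitude with $b$ at two places $i$ and $j$ is $o(\varepsilon)$, because the limit of $w_j$ has no $b$ component. Equation~\eqref{oneflip} gives the claim. \hfill$\square$

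\section{Analytical results}\label{sec:results}

Let $W=\{y_1<\dots<y_N\}$, and let $\Psi_{\rm F}$ be the normalised Slater determinant of the $N$ lowest oscillator states. It has no zeros in $W$. It is therefore the unique ground state of $(-\nabla^2+y^2)/2$ on $W$ with Dirichlet conditions, with energy $N^2/2$. The TG state is $|\Psi_{\rm F}|$~\cite{Girardeau}.

\subsection{Near the critical point ($k^{-4/3}\ll|s-1|\ll\bar g^{4/3}$)}

The inverse effective mass is $\mu=1-1/s$ for $s>1$ and $\mu=1-s^2$ for $s<1$. Here we choose $L=\mu^{1/4}$.

\medskip\noindent\textbf{Theorem 1.}
\emph{Fix $N$. Suppose that $s\to1$, $k^{4/3}\mu\to\infty$ and $\gamma=\bar g\mu^{-3/4}\to\infty$. Then the ground state satisfies}
\begin{equation}
\frac{E_0-NE_{\rm b}}{\sqrt\mu}\to\frac{N^2}2,\qquad
\int f\,|\Psi|^2dy\to\int f\,|\Psi_{\rm F}|^2dy
\end{equation}
\emph{for every bounded measurable function $f$. For $s>1$, moreover, $\Psi\to|\Psi_{\rm F}|\ket A$ in norm up to a phase, and}
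\begin{equation}\label{pMTG}
p_{\rm M}=\frac{N^2-1}{8k^2\sqrt\mu}\,(1+o(1)).
\end{equation}

The hypotheses can be met whenever $k\bar g\to\infty$. This includes every fixed repulsion, and also repulsions that tend to zero. In the proof, $Q$ is the form of $(H-NE_{\rm b})/\sqrt\mu$. Its trap term is $\frac12\||y|\Psi\|^2$, and its interaction strengths are multiplied by $\mu^{-3/4}$.

\subsubsection{Single minimum}

For $s>1$, Eq.~\eqref{squares} gives the kinetic part of $Q$ as
\begin{equation}
\sum_j\Big[\frac{\|p_ju_j-w_j\|^2}{2s\mu}+\frac{\|p_jv_j\|^2}{2\mu}+\frac{\|p_ju_j\|^2}2\Big].
\end{equation}
We have $\varepsilon^2/\mu=(k^{4/3}\mu)^{-3/2}\to0$. Thus $Q[D\psi]\to\frac12\|\nabla\psi\|^2+\frac12\||y|\psi\|^2$ for $\psi\in\mathcal D$. Optimising over $\psi$ shows that the ground states obey $\limsup Q\le N^2/2$.

This bound implies that $p_ju_j$ is bounded, $p_ju_j-w_j\to0$, and $p_jv_j\to0$. Hence $w_j$ is bounded and $v_j\to0$. By (i), a subsequence of the ground states converges to $\psi\ket A$ with $\|\psi\|=1$. By (ii), (iii) and $\gamma\to\infty$, all $\Gamma_{ij}\psi$ vanish. Weak lower semicontinuity now yields
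\begin{equation}
\liminf Q\ge\tfrac12\|\nabla\psi\|^2+\tfrac12\||y|\psi\|^2\ge N^2/2 .
\end{equation}
Equality must hold. So $\psi=|\Psi_{\rm F}|$ up to a phase, and $\|p_ju_j\|\to\|p_j\psi\|$. It follows that $p_ju_j$ and $w_j$ converge to $p_j\psi$ in norm, and Lemma~1 applies.

The virial theorem gives $\sum_j\|p_j\psi\|^2=N^2/2$. The centre of mass is in its ground state, so $\|P\psi\|^2=N/2$. The sum in Eq.~\eqref{pM} is therefore $(N^2-1)/2$, which proves Eq.~\eqref{pMTG}.

For $\bar g=0$, the same argument without the constraint at contact gives a Gaussian $\psi$, and $N-1$ replaces $N^2-1$. The repulsion thus enhances $p_{\rm M}$ by the factor $N+1$.

\subsubsection{Two minima}

For $s<1$, put $K=kL$ and $\kappa=K\sqrt\mu=k\mu^{3/4}\to\infty$. The kinetic operator of one particle in $Q$ is
\begin{equation}
\frac{(p\sigma_z+Ks\sigma_x+K)^2}{2\mu},\qquad\text{with bands}\quad
e_\pm(p)=\frac{\big(\sqrt{p^2+K^2s^2}\pm K\big)^2}{2\mu}.
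\end{equation}
We can write
\begin{equation}
\sqrt{2e_-(p)}=\big||p|-\kappa\big|\;\frac{|p|+\kappa}{\sqrt{\mu p^2+\kappa^2s^2}+\kappa}.
\end{equation}
Hence $e_-(p)\ge(|p|-\kappa)^2/8$, and $e_-(\pm\kappa+q)\to q^2/2$ uniformly for bounded $q$. For such $q$, the spinor of the lower band tends to $\ket a$. Also $e_+\ge e_-$ and $e_+\ge K^2/2\mu\to\infty$.

For the upper bound, let $\chi$ be the unit eigenvector of $\sqrt\mu\,\sigma_z+s\sigma_x$ with eigenvalue $-1$. Define the other eigenvector $\chi'$ by $\sigma_z\chi=-\sqrt\mu\,\chi+s\chi'$. Then
\begin{equation}
\big[(\kappa+q)\sigma_z+Ks\sigma_x+K\big]\Big(\chi-\frac{sq}{2K}\chi'\Big)
=-\sqrt\mu\,\Big(q\chi+\frac{sq^2}{2\kappa}\sigma_z\chi'\Big).
\end{equation}
For $\psi\in\mathcal D$, the state $e^{i\kappa\sum_jy_j}\prod_j(\chi_j-s\chi_j'p_j/2K)\psi$ has no interaction energy. Its norm tends to $\|\psi\|$, and its energy tends to $\frac12\|\nabla\psi\|^2+\frac12\||y|\psi\|^2$. So again $\limsup Q\le N^2/2$ for the ground states.

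For the lower bound, take a smooth function $0\le\theta\le1$ that equals $0$ below $-1/2$ and $1$ above $1/2$. Set $\theta_+(p)=\theta(p/\kappa)$ and $\theta_-=1-\theta_+$. Then
\begin{equation}
\Psi=\sum_{\tau\in\{\pm\}^N}e^{i\kappa\tau\cdot y}\Phi_\tau,\qquad
\Phi_\tau=e^{-i\kappa\tau\cdot y}\prod_j\theta_{\tau_j}(p_j)\Psi .
\end{equation}
On the support of $\theta_\pm$ we have $|p\mp\kappa|\le3\big||p|-\kappa\big|$, so $\Phi_\tau$ is bounded in $H^1$. The norm $\||y|\Phi_\tau\|$ is bounded because $[y,\theta_\pm(p)]=O(1/\kappa)$. The population of the upper band tends to zero. By (i) and (ii), along a subsequence, $\Phi_\tau\to\phi_\tau\ket A$ for scalar functions $\phi_\tau$, and the restrictions converge too. The Riemann--Lebesgue lemma removes the cross terms, so
\begin{equation}\label{weak}
\int f\,|\Psi|^2dy\to\int f\sum_\tau|\phi_\tau|^2dy
\end{equation}
for bounded $f$. In particular, $\sum_\tau\|\phi_\tau\|^2=1$.

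On the plane $y_1=y_2$, terms with different $(\tau_1+\tau_2,\tau_3,\dots,\tau_N)$ become orthogonal in the same way. The terms with $(\tau_1,\tau_2)=(+,-)$ and $(-,+)$ have equal restrictions by Bose symmetry, so they cannot cancel. Thus (iii) and $\gamma\to\infty$ force $\Gamma_{ij}\phi_\tau=0$ for all $i$, $j$ and $\tau$.

Now restrict the kinetic energy to cubes of fixed size around the momenta $\kappa\tau$, and truncate the trap at a fixed height. Taking $k\to\infty$ and then removing both truncations gives
\begin{equation}
\liminf Q\ge\sum_\tau\Big(\tfrac12\|\nabla\phi_\tau\|^2+\tfrac12\||y|\phi_\tau\|^2\Big)\ge N^2/2 .
\end{equation}
Equality holds, so each $\phi_\tau$ is a constant multiple of $\Psi_{\rm F}$ in each ordering of the particles. The sum $\sum_\tau|\phi_\tau|^2$ is symmetric and normalised, and therefore equals $|\Psi_{\rm F}|^2$. The limits do not depend on the subsequence, and Theorem~1 is proved. \hfill$\square$

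\subsection{At the critical point ($|s-1|\lesssim k^{-4/3}$)}

\subsubsection{Energy spectrum and pseudo-spin population}

We now choose $L=k^{-1/3}$, so that $\varepsilon=k^{-2/3}$. For $\Delta\in\mathbb R$ and $0\le\lambda\le\infty$, consider the spinless model
\begin{equation}\label{Hstar}
H_*=\sum_j\Big(\frac{p_j^4}8+\frac\Delta2p_j^2+\frac{y_j^2}2\Big)+\lambda\sum_{i<j}\delta(y_i-y_j).
\end{equation}
Its form $Q_*$ acts on symmetric $\psi\in H^2$ with $|y|\psi\in L^2$. For $\lambda=\infty$, the last term is replaced by the constraints $\Gamma_{ij}\psi=0$. We denote its eigenvalues by $\mathcal E_n$.

\medskip\noindent\textbf{Theorem 2.}
\emph{Fix $N$. Suppose that $\Delta_k=k^{4/3}(1-1/s)\to\Delta$ and $k\bar g\to\lambda$. Then, for every $n$,}
\begin{equation}
k^{2/3}\,(E_n+N\Omega/2)\to\mathcal E_n .
\end{equation}
\emph{Every sequence of ground states has a subsequence that converges in norm to $\psi\ket A$, where $\psi$ is a ground state of $H_*$. Along it, $p_{\rm M}$ obeys Eq.~\eqref{pM} with $\varepsilon^2=k^{-4/3}$.}
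\medskip

Any fixed repulsion gives $\lambda=\infty$. The following lemma shows why this hard core differs from the usual one.

\medskip\noindent\textbf{Lemma 2.}
\emph{(a) Let $\psi$ be symmetric and locally in $H^2$ on $\mathbb R^N$ or on the open unit cube, with all $\Gamma_{ij}\psi=0$. Then all $\Gamma_{ij}\nabla\psi=0$, and $\psi1_W$ is locally in $H^2$.}

\emph{(b) If $f\in H^2(\mathbb R^N)$ vanishes outside an open convex set and $|y|f\in L^2$, then $f$ can be approximated in both norms by smooth functions with compact support in that set.}

\medskip\noindent\emph{Proof.}
(a) The tangential derivatives vanish on the plane because $\psi$ does. The normal derivative $(\partial_i-\partial_j)\psi$ is locally in $H^1$ and is odd under reflection in the plane, so it vanishes there too. By the divergence theorem, differentiating $\psi1_W$ twice produces no surface terms.

(b) Cut $f$ off at a large distance, contract it slightly towards an interior point, and mollify. \hfill$\square$
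\medskip

The wavefunction is thus clamped at contact: both its value and its slope vanish. The cusp of a TG state is excluded. The lemma also shows that $\mathcal D$ is a form core for $\lambda=\infty$. For finite $\lambda$, the symmetric functions in $C_c^\infty$ are a form core.

\medskip\noindent\emph{Proof of Theorem 2.}
Let $Q$ be the form of $k^{2/3}(H+N\Omega/2)$. Its interaction strengths are $kg$ and $kg_{\downarrow\uparrow}$. By Eq.~\eqref{squares}, its one-body part is
\begin{equation}\label{Tj}
\sum_j\Big[T_j+\frac{\Delta_k}2\|p_ju_j\|^2+\frac12\|y_j\Psi\|^2\Big],\qquad
T_j=\frac{\|p_ju_j-w_j\|^2}{2s\varepsilon^2}+\frac{\|p_jw_j\|^2}{8s^2}.
\end{equation}
For $\psi$ in the core, $Q[D\psi]\to Q_*[\psi]$. The convergence is uniform on the unit sphere of any finite-dimensional subspace. The min-max principle therefore gives $\limsup k^{2/3}(E_n+N\Omega/2)\le\mathcal E_n$.

Conversely, take normalised states with $Q$ bounded above. Integration by parts gives
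\begin{equation}\label{parts}
\|p_ju_j\|^2=\langle u_j,p_jw_j\rangle+\langle p_ju_j,\,p_ju_j-w_j\rangle .
\end{equation}
Consequently,
\begin{equation}
\|p_ju_j\|^2\le2\|p_jw_j\|+\|p_ju_j-w_j\|^2\le C\big(T_j^{1/2}+\varepsilon^2T_j\big).
\end{equation}
So $T_j$ is bounded even when $\Delta<0$, and so are the trap and interaction energies. It follows that $p_ju_j$, $w_j$ and $p_jw_j$ are bounded, while $v_j$, $p_jv_j$ and $p_ju_j-w_j$ are $O(\varepsilon)$.

By (i), a subsequence converges to $\psi\ket A$. Along it, $w_j\rightharpoonup p_j\psi$ and $p_jw_j\rightharpoonup p_j^2\psi$ weakly. Thus $p_j^2\psi\in L^2$ for every $j$, which means $\psi\in H^2$. Equation~\eqref{parts} then shows that $\|p_ju_j\|\to\|p_j\psi\|$, so $p_ju_j$ and $w_j$ converge in norm. By (ii) and (iii), the interaction energy tends to $\lambda\sum_{i<j}\|\Gamma_{ij}\psi\|^2$ if $\lambda<\infty$, and all $\Gamma_{ij}\psi=0$ if $\lambda=\infty$. In both cases,
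\begin{equation}\label{liminf}
\liminf Q[\Psi]\ge Q_*[\psi].
\end{equation}

Apply this to the first $n+1$ eigenstates. Along a subsequence they have orthonormal limits, and Eq.~\eqref{liminf} holds for each fixed linear combination of them. The min-max principle gives the matching lower bound on $E_n$. For $n=0$, the limit $\psi$ must minimise $Q_*$, and Lemma~1 gives $p_{\rm M}$. \hfill$\square$
\medskip

Although $p_{\rm M}$ is small here, the effect depends on it. If $\Psi=\mathcal S\Psi$, then $\langle p_j\sigma_z^{(j)}\rangle=\langle p_j\sigma_z^{(i)}\rangle$ for all $i$, so the SOC acts only on the centre of mass. The relative motion then keeps its bare zero-point energy, and $\langle H\rangle\ge NE_{\rm b}+(N-1)/2$. Theorems~1 and~2 give $E_0-NE_{\rm b}\to0$ instead. A description confined to symmetric spin states, such as the Dicke mapping~\cite{Hamner} questioned in Ref.~\cite{Usui24}, cannot reproduce this energy.

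\subsubsection{Pair correlation}

In a TG gas, the energy equals that of free fermions. The probability of finding two given particles within a small distance $r$ is of order $r^3$. Both properties fail for the critical gas.

\medskip\noindent\textbf{Theorem 3.}
\emph{Let $\lambda=\infty$, with any $\Delta$ and any $N\ge2$.}

\emph{(a) $\mathcal E_0$ is strictly larger than the ground-state energy of $N$ free spinless fermions with the one-body operator $p^4/8+\Delta p^2/2+y^2/2$.}

\emph{(b) For every normalised ground state $\psi$ of $H_*$, there are $c,C>0$ such that, for small $r$,}
\begin{equation}
c\,r^5\le\int_{|y_1-y_2|<r}|\psi|^2dy\le C\,r^5 .
\end{equation}

In this integrated sense, the pair correlation vanishes as $|y_1-y_2|^4$. By Theorem~2, statement (b) describes the SOC gas when $k\to\infty$ is taken before $r\to0$.

\medskip\noindent\emph{Proof of (a).}
By Lemma~2, $\Phi=\psi\prod_{i<j}{\rm sgn}(y_j-y_i)$ is an antisymmetric $H^2$ function with energy $\mathcal E_0$. This proves the weak inequality.

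In momentum space, the one-body operator is a one-dimensional Schr\"odinger operator with a confining polynomial potential. Its levels are therefore simple. Its eigenfunctions $f_0,f_1,\dots$ are Schwartz functions, and they are analytic in $y$ because they solve a regular linear differential equation with polynomial coefficients.

If the two energies were equal, $\Phi$ would be the Slater determinant of $f_0,\dots,f_{N-1}$, up to a phase. By Lemma~2, $(\partial_1-\partial_2)\Phi=0$ at $y_1=y_2$. Integrating this against $\bar f_2(y_3)\cdots\bar f_{N-1}(y_N)$ gives $f_0'f_1-f_0f_1'\equiv0$. Then $f_0$ and $f_1$ are proportional, which contradicts their orthogonality. \hfill$\square$

\medskip\noindent\emph{Proof of (b).}
Let $f=\sqrt{N!}\,\psi1_W$. Consider the form $\mathfrak q=Q_*-\mathcal E_0\|\cdot\|^2$ on functions $\phi\in H^2$ that vanish outside $W$ and have $|y|\phi\in L^2$. Symmetrising $\phi$ shows that $\mathfrak q\ge0$. Since $\mathfrak q[f]=0$, we have $\mathfrak q[\phi,f]=0$ for all such $\phi$.

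Let $S_r$ be the part of $W$ where some gap $y_{j+1}-y_j$ is at most $r$, and let $G(r)=\int_{S_r}|f|^2$. The probability in (b) lies between $G(r)/\binom N2$ and $G(r)$, so it suffices to estimate $G$.

Put $d_j=j-(N+1)/2$. Translation by $rd$ widens every gap by $r$, so $f_r(y)=f(y-rd)$ is admissible and vanishes in $S_r$. Only the trap energy changes under translation. Hence
\begin{equation}
\mathfrak q[f_r-f]=\mathfrak q[f_r]=r\int(d\cdot y)|f|^2+\frac{r^2|d|^2}2\le Cr .
\end{equation}
We have $p^4/8+\Delta p^2/2\ge p^4/16-\Delta^2$ and $\|f_r-f\|=O(r)$. It follows that
\begin{equation}\label{layer}
\sum_j\int_{S_r}|\partial_j^2f|^2\le\sum_j\|\partial_j^2(f_r-f)\|^2\le Cr .
\end{equation}
Both $f$ and $\partial_{j+1}f$ vanish at $y_{j+1}=y_j$. Integrating twice in $y_{j+1}$ gives
\begin{equation}
\int_{0<y_{j+1}-y_j<r}|f|^2\le r^4\int_{0<y_{j+1}-y_j<r}|\partial_{j+1}^2f|^2 .
\end{equation}
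Together with Eq.~\eqref{layer}, this yields $G(r)\le Cr^5$.

For the lower bound, let $\zeta=\prod_j\vartheta((y_{j+1}-y_j)/r)$, where $\vartheta$ is smooth, equals $0$ below $1$, and equals $1$ above $2$. The translate of $\zeta f$ by $-rd$ is still admissible, so its $\mathfrak q$ is nonnegative. Since $d\cdot y=\frac12\sum_{i<j}(y_j-y_i)>0$ on $W$, we obtain, for small $r$,
\begin{equation}\label{push}
\mathfrak q[\zeta f]\ge r\int(d\cdot y)|\zeta f|^2-O(r^2)\ge cr .
\end{equation}
On the other hand, subtract $\Re\mathfrak q[\zeta^2f,f]=0$ and integrate by parts. With primes denoting $\partial_j$, the result is
\begin{equation}
\mathfrak q[\zeta f]=\sum_j\int\Big\{\frac{\zeta''^2+2(\zeta'\zeta'')'}8|f|^2-\frac34\zeta'^2\Re(\bar ff'')+\frac\Delta2\zeta'^2|f|^2\Big\}.
\end{equation}
The integrand is supported in $S_{2r}$. By Eq.~\eqref{layer} and the Cauchy--Schwarz inequality, the right-hand side is at most $Cr(X+\sqrt X)$, where $X=G(2r)/r^5$. Equation~\eqref{push} therefore bounds $X$ away from zero. \hfill$\square$

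\subsection{Many particles ($s=1$, $N\to\infty$)}

The difference from free fermions is not a few-body effect. Define
\begin{equation}\label{en}
e_n=\inf\Big\{\sum_{j=1}^n\|\partial_j^2f\|^2:\ f\in H^2(\mathbb R^n),\ \|f\|=1,\ f=0\text{ outside }\{0<y_1<\dots<y_n<1\}\Big\}.
\end{equation}
Appendix~\ref{app:xi} shows that $\xi=\lim e_n/n^5$ exists and satisfies
\begin{equation}\label{xi}
1.6\,\xi_{\rm F}<\xi\le3.2\,\xi_{\rm F},\qquad \xi_{\rm F}=\pi^4/5 .
\end{equation}
Here $\xi_{\rm F}$ is the corresponding free-fermion constant, the mean of $p^4$ over the Fermi sea $[-\pi,\pi]$.

\medskip\noindent\textbf{Theorem 4.}
\emph{Let $\Omega=\Omega_{\rm c}$ and $N\to\infty$.}

\emph{(a) Suppose that $N/k^2\to0$ and $N/(k\bar g)\to0$. Set $J=\int_{-1}^1(1-z^2)^{1/4}dz$ and $R=(N/J)^{2/3}(5\xi/4k^2)^{1/6}$. Then}
\begin{equation}
E_0+\frac{N\Omega}2=\frac3{14}NR^2\,(1+o(1)),\qquad
\frac RN\,\rho(Rz)\rightharpoonup\frac{(1-z^2)_+^{1/4}}J,
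\end{equation}
\emph{where $\rho(x)$ is the ground-state density and the convergence is that of probability measures.}

\emph{(b) Replace the trap by hard walls a distance $N/\rho$ apart, where $\rho/k\to0$ and $\rho^3/(k^2\bar g)\to0$. Then}
\begin{equation}
\frac{E_0}N+\frac\Omega2=\frac{\xi\rho^4}{8k^2}\,(1+o(1)).
\end{equation}

The proof is in Appendix~\ref{app:box}. Part (b) does not require $k\to\infty$. It covers the dilute limit at any fixed $k$ and $\bar g>0$, with the thermodynamic limit taken first.

The free-fermion description gives the same formulas with $\xi_{\rm F}$ in place of $\xi$. Measured from the band bottom, the true energy exceeds that prediction by more than $60\%$ in the uniform gas. In the trap, where the energy scales as $\xi^{1/3}$, the excess is more than $16\%$.

\section{Conclusions}\label{sec:concl}

We have shown that the enhancement of interactions observed for three bosons in Ref.~\cite{Usui24} occurs for every particle number, and that it is controlled by $k\bar g$. When this product is large and the SOC is strong, the gas has the TG distribution on both sides of $\Omega_{\rm c}$. Between these windows it is a clamped quartic gas, with a deeper correlation hole and a higher energy than free fermions. Only the average $\bar g$ enters the limits. This is consistent with the observation in Ref.~\cite{Usui24} that aligned and anti-aligned interactions produce similar pair correlations.

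Our results are asymptotic. The point $k=4$, $\Omega=26$, $g=0$, $g_{\downarrow\uparrow}=3$ examined in Ref.~\cite{Usui24} has $\Delta_k\simeq-1.5$ and $k\bar g=6$. This suggests that it lies in the crossover described by Eq.~\eqref{Hstar}, but we give no error bound at that value of $k$. We have also not determined $p_{\rm M}$ on the two-minima side of Theorem~1, or the exact value of $\xi$.

Equation~\eqref{bracket} below brackets $\xi$ to any accuracy in terms of few-body energies. It would be interesting to evaluate it, and to see whether the same constant governs frustrated spin chains at their quartic saturation point~\cite{Maeshima,Zhitomirsky}.

\appendix

\section{Bounds on the constant $\xi$}\label{app:xi}

On an interval of length $\ell$, the infimum in Eq.~\eqref{en} is $e_n/\ell^4$. Place $n$ and $n'$ particles in adjacent intervals, with lengths proportional to $e_n^{1/5}$ and $e_{n'}^{1/5}$. The product state shows that $e_{n+n'}^{1/5}\le e_n^{1/5}+e_{n'}^{1/5}$. By Fekete's lemma,
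\begin{equation}\label{fekete}
\xi=\lim_n e_n/n^5=\inf_n e_n/n^5 .
\end{equation}

For the lower bound, put $y_0=0$ and $y_{n+1}=1$, and fix $l\le n$. For $j=0,\dots,n-l$, freeze all particles except $j+1,\dots,j+l$. These $l$ particles have energy at least $e_l/\ell_j^4$, where $\ell_j=y_{j+l+1}-y_j$. Each particle belongs to at most $l$ such groups, and $\sum_j\ell_j\le l+1$. Convexity gives $l\,e_n\ge e_l\,(n-l+1)^5/(l+1)^4$. Therefore
\begin{equation}\label{bracket}
\frac{e_l}{l(l+1)^4}\le\xi\le\frac{e_l}{l^5}.
\end{equation}
The number $e_1$ is the lowest eigenvalue of a clamped beam. It equals $\beta^4$, where $\beta=4.7300\ldots$ is the first positive root of $\cos\beta\cosh\beta=1$. Taking $l=1$ gives $\xi\ge\beta^4/16>31.2>1.6\,\xi_{\rm F}$.

For the upper bound, place $n+1$ particles on a ring of unit length in the state $\psi=\prod_{i<j}\sin^2\pi(y_i-y_j)$. Once one particle is frozen, each ordering of the others gives a trial function for Eq.~\eqref{en}. Hence $e_n\le n\langle p^4\rangle$, where the average refers to one particle.

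The momentum distribution of this state is due to Sutherland~\cite{Sutherland}, and we recall its derivation. Let $Y$ denote the last $n$ coordinates. Up to a constant, $\sin\pi(y-y')\,\psi(y,Y)\psi(y',Y)$ is a confluent Vandermonde determinant. Its rows are labelled by $\alpha=\pm\frac12,\dots,\pm(n+\frac12)$. Its columns are $e^{2\pi i\alpha y}$, $e^{2\pi i\alpha y'}$, and the pair $e^{2\pi i\alpha y_j}$, $\alpha e^{2\pi i\alpha y_j}$ for each $y_j$ in $Y$.

Expand the determinant in these pairs of columns. Integration over $y_j$ selects two opposite rows $\pm\alpha$, with a weight proportional to $\alpha$. One pair of opposite rows is left for $y$ and $y'$. The one-body density matrix is thus proportional to
\begin{equation}
\sum_{\alpha>0}\frac{\sin2\pi\alpha(y-y')}{\alpha\sin\pi(y-y')}
=\sum_{\alpha>0}\frac1\alpha\sum_{q\in\mathbb Z,\,|q|<\alpha}e^{2\pi iq(y-y')} .
\end{equation}
The inner sum has $2\alpha$ terms. So the momentum $2\pi q$ is distributed as if $\alpha>0$ were chosen uniformly, and then $q$ uniformly with $|q|<\alpha$. This gives $\langle p^4\rangle=(2\pi n)^4(1+o(1))/25$. Hence $\xi\le16\pi^4/25=3.2\,\xi_{\rm F}$.

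\section{Proof of Theorem 4}\label{app:box}

\subsection{One box}

At $s=1$, Eq.~\eqref{squares} is the integral of a nonnegative local density. For $n$ bosons in an interval of length $L$, without a trap, the rescaled form is $(k^2L^4)^{-1}$ times the sum of $\sum_jT_j$ and the interaction. Here $T_j$ is given by Eq.~\eqref{Tj}, and the interaction strengths are multiplied by $k^2L^3$. Let $E_n^{\rm f}$ be the infimum with no boundary condition, and $E_n^{\rm D}$ the infimum with Dirichlet conditions.

We claim that, for fixed $n$, if $kL\to\infty$ and $\bar gk^2L^3\to\infty$, then
\begin{equation}\label{box}
\limsup 8k^2L^4E_n^{\rm D}\le e_n,\qquad
\liminf 8k^2L^4E_n^{\rm f}\ge\xi\,(n-2)_+^5 .
\end{equation}
The first bound follows from the trial states~\eqref{dress} and Lemma~2(b).

For the second, let $n\ge3$ and take states of bounded rescaled energy. Choose $\varphi\in C_c^\infty(0,1)$ with unit integral. In the variable $y_j$,
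\begin{equation}
\langle\varphi,w_j\rangle=\langle p\varphi,u_j\rangle-\langle\varphi,\,p_ju_j-w_j\rangle .
\end{equation}
Poincar\'e's inequality then gives $\|w_j\|\le C(\|u_j\|+\|p_ju_j-w_j\|+\|p_jw_j\|)$. The states are therefore bounded in $H^1$, and $v_j\to0$.

As in the proof of Theorem~2, a subsequence converges to $\psi\ket A$, with all $\Gamma_{ij}\psi=0$ and $\liminf8\sum_jT_j\ge\sum_j\|\partial_j^2\psi\|^2$. Since $\psi\in H^1$ and all $\partial_j^2\psi\in L^2$, the function $\psi$ is locally in $H^2$. By Lemma~2(a), so is $\psi1_W$. Freeze the outermost particles $y_1$ and $y_n$. The other $n-2$ are clamped in an interval shorter than one, so their energy is at least $e_{n-2}$. Equation~\eqref{fekete} completes the proof of Eq.~\eqref{box}.

Dropping the repulsion between two groups of particles also gives
\begin{equation}\label{super}
E^{\rm f}_{n+n'}\ge E^{\rm f}_n+E^{\rm f}_{n'} .
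\end{equation}

\subsection{Sum over boxes}

Let $E_*=N^4/(8k^2R^4)$. Consider the external potential $E_*U(x/R)$, where $U$ is continuous and tends to infinity at infinity. Let $\mathsf E_N(U)$ be the corresponding value of $(E_0+N\Omega/2)/(NE_*)$. The harmonic trap of part (a) is $U(z)=5\xi z^2/J^4$.

Divide the line into boxes of length $L=mR/N$, with $m$ fixed, so that $(8k^2L^4)^{-1}=E_*/m^4$. In part (a), $kL\propto(k^2/N)^{1/3}$ and $\bar gk^2L^3\propto k\bar g/N$. Both diverge, so Eq.~\eqref{box} applies. Define
\begin{equation}
\mathcal P(t)=\sup_{\varrho\ge0}\,(t\varrho-\xi\varrho^5)=\tfrac45(5\xi)^{-1/4}\,t_+^{5/4}.
\end{equation}

\emph{Lower bound.} Fix $\nu\in\mathbb R$ and $0<\eta<1/2$. For large $N$, all $n$ and all $0\le t\le\nu-\min U$, we have
\begin{equation}\label{grand}
E_n^{\rm f}/E_*-tn\ge-m(1-\eta)^{-1/4}\mathcal P(t)-2t .
\end{equation}
For $n$ up to any fixed $n_1$, this follows from Eq.~\eqref{box} with $\varrho=(n-2)_+/m$. For $n>n_1$, Eq.~\eqref{super} gives $E_n^{\rm f}\ge(n/2n_1)E_{n_1}^{\rm f}$. The left-hand side of Eq.~\eqref{grand} is then nonnegative, provided $n_1$ was chosen large enough in terms of $m$, $\nu$ and $U$.

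Split configuration space according to the box that contains each particle. Use Eq.~\eqref{grand} in each box, with $t$ equal to $\nu$ minus the minimum of $U$ on that box. Boxes with $t\le0$ give a nonnegative contribution. The others form a Riemann sum with mesh $m/N$, so
\begin{equation}
\liminf\mathsf E_N(U)\ge\nu-(1-\eta)^{-1/4}\int\mathcal P(\nu-U)\,dz-\frac2m\int(\nu-U)_+\,dz .
\end{equation}
Letting $m\to\infty$ and $\eta\to0$ yields
\begin{equation}\label{lower}
\liminf\mathsf E_N(U)\ge\nu-\int\mathcal P(\nu-U)\,dz .
\end{equation}

\emph{Upper bound.} Let $\varrho=\mathcal P'(\nu-U)$, with $\nu$ chosen so that $\int\varrho\,dz=1$. Round the cumulative sums of $N\varrho$ to obtain box occupations $n_i$ that add up to $N$ and differ from $N\int_{{\rm box}\,i}\varrho\,dz$ by at most one. These occupations are bounded uniformly in $N$.

The symmetrised product of the Dirichlet ground states in the boxes has additive energy. By Eq.~\eqref{fekete}, $e_n\le(1+\eta)\xi n^5+C_\eta$ for all $n$. Equation~\eqref{box} therefore gives
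\begin{equation}
\limsup\mathsf E_N(U)\le\int\big[(1+\eta)\xi\varrho^5+U\varrho\big]dz+O(1/m)+O(C_\eta/m^5).
\end{equation}
Let $m\to\infty$ and then $\eta\to0$. The result coincides with the right-hand side of Eq.~\eqref{lower}, because $\varrho(z)$ attains the supremum that defines $\mathcal P(\nu-U(z))$.

For the harmonic trap, $\nu=5\xi/J^4$ and $\varrho=(1-z^2)_+^{1/4}/J$. Since $\int z^2\varrho\,dz=2/7$, the limit is $3\nu/7$. With $\nu E_*=R^2/2$, this is the energy stated in part (a).

\emph{Density.} Let $\varrho_N(z)=R\rho(Rz)/N$, and let $\varphi$ be real and continuous with compact support. The variational principle gives $\mathsf E_N(U+t\varphi)\le\mathsf E_N(U)+t\int\varphi\varrho_N$. Applying Eq.~\eqref{lower} to $U+t\varphi$, with the same $\nu$, we find
\begin{equation}
\liminf\,t\!\int\varphi\varrho_N\ge\int\big[\mathcal P(\nu-U)-\mathcal P(\nu-U-t\varphi)\big]=t\!\int\varphi\varrho+o(t).
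\end{equation}
Both signs of $t$ are allowed, so $\int\varphi\varrho_N\to\int\varphi\varrho$.

For part (b), take $R=N/\rho$ and $U=0$ on $[0,1]$. Replace $m$ by $N/\lfloor N/m\rfloor$, so that the boxes fill the interval. Then $L=m/\rho$, and the hypotheses again imply those of Eq.~\eqref{box}. The same two bounds, with $\varrho=1$ and $\nu=5\xi$, give $\mathsf E_N\to\xi$. \hfill$\square$

\end{document}
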